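\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\WW}{\mathsf{W}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\Eu}{\operatorname{Eu}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Res}{\operatorname*{Res}}

\begin{document}

\title{Stable and co-stable ADHM data: wall-crossing for all tautological classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a closed formula comparing equivariant integrals over the moduli spaces of stable and co-stable ADHM data.
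It holds for every tautological class, in cohomology and in $K$-theory.
It extends Ohkawa's formula for Nekrasov partition functions of rank $r$ with $N_f\le 2r$ flavors to any number of flavors and arbitrary descendent insertions.
For $N_f\le 2r$ we deduce that the wall-crossing of descendents is Ohkawa's factor times an operator which is rational in the instanton parameter.
\end{abstract}

\section{Introduction}

Nekrasov's partition function \cite{Nek1} is a generating series
$$
Z=\sum_{n\ge 0}q^n\int_{M(r,n)}\psi
$$
of equivariant integrals over the moduli spaces $M(r,n)$ of framed sheaves of rank $r$ on $\PP^2$.
The space $M(r,n)$ parametrizes stable ADHM data.
The opposite stability condition gives a second space $M^c(r,n)$.
If $\psi$ is written in terms of the tautological bundle $\V$, the same expression on $M^c(r,n)$ gives a second series $Z^c$.

Ohkawa \cite{O1} compared these series when $\psi$ is the Euler class of $N_f$ twisted copies of $\V$.
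For $N_f=2r$, his main theorem \cite[Theorem 3.6]{O1} states that
\begin{equation}\label{ohkawa}
Z^c=(1-(-1)^rq)^{u_r}Z,\qquad
u_r=\frac{\e_1+\e_2}{\e_1\e_2}\Big(2\sum_{\alpha}a_\alpha+\sum_f m_f\Big),
\end{equation}
where $\e_i,a_\alpha,m_f$ are the equivariant parameters.
The cases $N_f<2r$ are limits of this formula.

His proof uses the master spaces of Mochizuki \cite{M}.
It was later extended to the $A_1$ singularity \cite{O2}, to general framed quivers \cite{O3}, and to $K$-theory \cite{OS}.
The general formulas in \cite{O3,OS}, like those of Joyce \cite{J}, are sums over decomposition data, and their terms contain integrals over auxiliary moduli spaces of destabilizing objects.
For ADHM data, the evaluations known to us concern integrands whose wall-crossing is a scalar.
Besides \eqref{ohkawa}, there are its $K$-theoretic analogues (cf.\ \cite{HKKP,OS}) and the invariance of the $\chi_y$-genus proved by Arbesfeld--Kool--Laarakker \cite{AKL}.

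In this paper we evaluate the wall-crossing with no restriction on $\psi$.
The result, Theorem \ref{main}, covers all $N_f$, all descendents, and in $K$-theory all Chern--Simons levels.
It contains no auxiliary moduli spaces.
In cohomology, the binomial coefficient $\binom{u_r}{k}$ in \eqref{ohkawa} is replaced by a single $k$-fold residue with the kernel
$$
\frac{c}{k!}\prod_{i=1}^{k-1}\Big(c+\frac{i}{x_{i+1}-x_i+\e_1+\e_2}\Big)
\prod_{i<j}\frac{(x_j-x_i)(x_j-x_i+\e_1+\e_2)}{(x_j-x_i+\e_1)(x_j-x_i+\e_2)},
$$
where $c=\e_1^{-1}+\e_2^{-1}$.

We give three applications.
For $N_f=2r$, formula \eqref{ohkawa} remains true with any descendent inserted, after a linear change of descendents which is rational in $q$ with no pole other than $q=(-1)^r$ (Theorem \ref{rational}).
For $r\ge2$, the quotient $Z^c/Z$ has coefficients polynomial in the $a_\alpha$ exactly when $N_f\le 2r$, so no formula of the shape \eqref{ohkawa} exists beyond that range.
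Finally, for every $N_f$ we compute the odd part of $\log Z$ to first order in $\e_1+\e_2$ (Corollary \ref{odd}).

Our proof uses only localization and contour integrals.
The idea that a change of stability is measured by residues at infinity comes from physics \cite{HKY}.
Kernels with consecutive denominators, and their nested contour integrals, are due to Negu\c{t} \cite{Neg1,Neg2,Neg3}.
Proposition \ref{sym} is an identity in the commutative shuffle algebra studied in \cite{FHHSY,Neg1,Neg3}, and we prove it by a variant of the specialization argument used there.
The classes used for Theorem \ref{rational} are the $qq$-characters of Nekrasov \cite{Nek2}.

In \S\ref{sec:nota} we fix notation, and in \S\ref{sec:fram} we state the results.
The kernels are studied in \S\ref{sec:symm}, and \S\ref{sec:redu} turns sums over fixed points into contour integrals.
The proofs are completed in \S\ref{sec:wall}.

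\section{Notation and outline of the paper}\label{sec:nota}

\subsection{Cohomology and $K$-theory}

We treat two cases in parallel:
$$
\text{(H)}\quad \GG=\C,\ \ [x]=x;\qquad\qquad
\text{(K)}\quad \GG=\C/2\pi\sqrt{-1}\Z,\ \ [x]=1-e^{-x}.
$$
The coordinate $x$, respectively $e^x$, embeds $\GG$ in a Riemann sphere $\overline{\GG}$.
We call the added points the \emph{ends}.
In case (K), a \emph{polynomial} in $x$ means a Laurent polynomial in $e^x$, and a \emph{rational function} means one of $e^x$.
For a virtual character without weight zero we put $\Eu(\sum_w n_we^w)=\prod_w[w]^{n_w}$.

For a rational function $g$, let $\oint g\,dx$ be the sum of the residues of $g\,dx$ at all points of $\GG$.
In case (H) this is the coefficient of $x^{-1}$ in the expansion at $\infty$.
In case (K) it is the constant term at $e^x=\infty$ minus the constant term at $e^x=0$.
We write
$$
\oint_k=\oint dx_k\cdots\oint dx_1,
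$$
where the operation in $x_1$ is performed first.

We put $t_i=e^{\e_i}$, $\e_+=\e_1+\e_2$, $c=[\e_+]/([\e_1][\e_2])$, and
$$
S(x)=\frac{[x+\e_1][x+\e_2]}{[x][x+\e_+]},\qquad
\omega(x)=\frac1{S(x)},\qquad
\Omega(x)=\omega(x)\omega(-x).
$$
Then
\begin{equation}\label{S}
S(-x-\e_+)=S(x),\qquad \Res_{x=0}S=-\Res_{x=-\e_+}S=c^{-1}.
\end{equation}
The function $S$ takes the value $1$ at the ends.
In case (H) we have $S(x)=1+\e_1\e_2/(x(x+\e_+))$.

\subsection{Kernels}

Put $d_i=x_{i+1}-x_i+\e_+$ and $\kappa_0=1$.
In case (H) we define, for $k\ge1$,
\begin{equation}\label{kappaH}
\kappa_k(x_1,\dots,x_k)=\frac{c}{k!}\prod_{i=1}^{k-1}\Big(c+\frac{i}{d_i}\Big).
\end{equation}
In case (K) we define
\begin{equation}\label{kappaK}
\kappa_k(x_1,\dots,x_k)=\sum_{j=0}^k t_2^{\,j-k}\,h^{\e_1}_j(x_1,\dots,x_j)\,h^{\e_2}_{k-j}(x_{j+1},\dots,x_k),
\end{equation}
where $h_0^\delta=1$ and
$$
h_k^\delta(x_1,\dots,x_k)=\prod_{i=1}^k\frac1{[i\delta]}\prod_{i=1}^{k-1}\frac{[d_i+i\delta]}{[d_i]}.
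$$
In both cases we put
$$
\rho_k(x_1,\dots,x_k)=\kappa_k(x_1,\dots,x_k)\prod_{i<j}\omega(x_j-x_i).
$$

\subsection{Outline of the proof}

We first show that the symmetrization of $\rho_n$ is $c^n\prod_{i\ne j}\omega(x_i-x_j)$.
It follows that the integral of $\rho_n$ over nested contours is a sum over Young diagrams attached to the enclosed poles.
The same contours, viewed from their other side, give the analogous sum for co-stable data.
Thus an integral over $M^c(r,n)$ is a sum over stable fixed points, up to contributions of the ends.
To separate these contributions, we replace the pole at each end by distant simple poles, and then let those poles tend to the end.

\section{Framed sheaves on $\PP^2$}\label{sec:fram}

\subsection{ADHM data and torus action}

Let $V=\C^n$ and $W=\C^r$.
ADHM data are maps $B_1,B_2\colon V\to V$, $\gamma\colon W\to V$ and $\gamma'\colon V\to W$ with $B_1B_2-B_2B_1+\gamma\gamma'=0$.
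They are \emph{stable} if no proper $(B_1,B_2)$-invariant subspace contains the image of $\gamma$.
They are \emph{co-stable} if no non-zero invariant subspace lies in $\ker\gamma'$.
The quotients by $\operatorname{GL}(V)$ are the smooth varieties $M(r,n)$ and $M^c(r,n)$.
On each of them $V$ induces the tautological bundle $\V$.

A torus with coordinates $t_1,t_2,e^{a_1},\dots,e^{a_r}$ acts on both spaces, with the conventions of \cite{O1}.
We identify representations with their characters, so $W=\sum_\alpha e^{a_\alpha}$.
We use the following standard facts.

\begin{prop}[{\cite[\S2]{NY}, \cite[\S\S3--4]{O1}}]\label{fixed}
The fixed points of each space are isolated, and are indexed by $r$-tuples $\vec Y=(Y_1,\dots,Y_r)$ of Young diagrams with $n$ boxes in total.
A box $s=(i,j)\in Y_\alpha$ contributes to the fibre $V$ of $\V$ the weight
$$
v_s=a_\alpha-(i-1)\e_1-(j-1)\e_2
$$
on $M(r,n)$, and the weight $a_\alpha+i\e_1+j\e_2$ on $M^c(r,n)$.
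On both spaces the tangent character is
$$
T=W^\vee V+t_1t_2V^\vee W-(1-t_1)(1-t_2)V^\vee V.
$$
\end{prop}

Let $\mathcal S$ be the field of rational functions of the equivariant parameters, including the masses introduced below.
In case (K) we adjoin $\sqrt{t_1t_2}$.
A symmetric polynomial $\psi(x_1,\dots,x_n)$ over $\mathcal S$, evaluated at the Chern roots of $\V$, gives a \emph{tautological class} $\psi(\V)$.
Its integral over either space is $\sum_{\vec Y}\psi(V)/\Eu(T)$.
In case (K) this is the equivariant Euler characteristic.
The weights of $\V$ distinguish the fixed points, so every localized equivariant class is tautological.

\subsection{Main result and Nekrasov partition functions}

With $v$ running over the Chern roots of $\V$, we put
$$
\Theta_\V(x)=\frac{\prod_v\Omega(x-v)}{\prod_{\alpha=1}^r[x-a_\alpha][a_\alpha+\e_+-x]}.
$$

\begin{thm}\label{main}
In both cases \textup{(H)} and \textup{(K)}, for every symmetric polynomial $\psi$ in $n$ variables we have
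$$
\int_{M^c(r,n)}\psi(\V)=\sum_{k=0}^n(-1)^k\int_{M(r,n-k)}\oint_k\rho_k(x)\,\psi(\V,x_1,\dots,x_k)\prod_{i=1}^k\Theta_\V(x_i).
$$
\end{thm}

The expansion of $1/[\pm x+y]$ at an end has coefficients polynomial in $y$.
Hence $\oint_k$ produces a symmetric polynomial in the Chern roots, that is, a tautological class on $M(r,n-k)$.
The term $k=0$ is $\int_{M(r,n)}\psi(\V)$.

To define partition functions, take any $N_f\ge0$ and put
$$
Q(x)=e^{\ell x}\prod_{f=1}^{N_f}\Big[x+m_f-\frac{\e_+}2\Big].
$$
Here $\ell=0$ in case (H), and $\ell\in\Z$ is arbitrary in case (K).
The ring of \emph{descendents} is
\begin{align*}
\text{(H)}\quad&\Lambda=\mathcal R[p_0,p_1,p_2,\dots],&&p_k(\V)=\textstyle\sum_v v^k,\\
\text{(K)}\quad&\Lambda=\mathcal S[p_{\pm1},p_{\pm2},\dots],&&p_k(\V)=\textstyle\sum_v e^{kv},
\end{align*}
where $\mathcal R=\mathbb Q[\e_1^{\pm1},\e_2^{\pm1},\bs a,\bs m]$.
For $\tau\in\Lambda$ we put
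$$
\langle\tau\rangle=\sum_{n\ge0}q^n\int_{M(r,n)}\tau(\V)\prod_vQ(v),
$$
and we define $\langle\tau\rangle^c$ in the same way from $M^c(r,n)$.
Both brackets extend linearly to power series in $q$.
The partition functions are $Z=\langle1\rangle$ and $Z^c=\langle1\rangle^c$.

Put $F_\V=Q\,\Theta_\V$, and let $F$ be this function for $\V=0$.
For a rational function $g$, put
$$
\WW(g)=\sum_{k\ge0}(-q)^k\oint_k\rho_k(x)\,g(x_1)\cdots g(x_k).
$$
Theorem \ref{main} gives, for all $N_f$ and $\ell$,
\begin{equation}\label{allNf}
Z^c=\langle\WW(F_\V)\rangle .
\end{equation}

The function $F$ is bounded at the ends exactly when
\begin{equation}\label{range}
\text{(H)}\quad N_f\le2r;\qquad\qquad\text{(K)}\quad N_f-r\le\ell\le r.
\end{equation}
In this range, Lemma \ref{scalar} shows that $\WW(F_\V)=\WW(F)$ and evaluates this series.
In case (H) the result is
\begin{equation}\label{WF}
\WW(F)=\begin{cases}
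(1-(-1)^rq)^{u_r}&(N_f=2r),\\
\exp((-1)^{r+1}cq)&(N_f=2r-1),\\
1&(N_f\le2r-2).
\end{cases}
\end{equation}
So \eqref{allNf} contains \eqref{ohkawa} and its limits.

\subsection{Applications}

In case (H), put $\theta=q/(1-(-1)^rq)$ if $N_f=2r$, and $\theta=q$ if $N_f<2r$.

\begin{thm}\label{rational}
Assume \eqref{range}. There is an operator $\RR$ with $\RR(1)=1$ such that
$$
\langle\tau\rangle^c=\WW(F)\,\langle\RR\tau\rangle\qquad\text{for all }\tau\in\Lambda,
$$
with the following property.
\begin{enumerate}
\item[\textup{(H)}] $\RR$ is an $\mathcal R[\theta]$-linear automorphism of $\Lambda[\theta]$.
\item[\textup{(K)}] $\RR$ is an $\mathcal S(q)$-linear automorphism of $\Lambda\otimes_{\mathcal S}\mathcal S(q)$, regular at $q=0$.
\end{enumerate}
\end{thm}

The proof describes $\RR$ by two explicit bases.
For example, in case (H) with $N_f=2r$, write $(-1)^rF=1+f_1x^{-1}+f_2x^{-2}+\cdots$. Then
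\begin{align*}
\RR p_0&=p_0-(-1)^ru_r\theta,\\
\RR p_1&=p_1+(-1)^r(2\e_+p_0-cf_2)\,\theta-u_r\Big(\frac{f_1}2+\e_+\Big)\theta^2 .
\end{align*}

In case (H) we have $Z^c(\bs\e,\bs a,\bs m)=Z(-\bs\e,\bs a,\bs m)$ for all $N_f$, by \cite[\S4.2]{O1} and homogeneity.
So $\log(Z^c/Z)$ is $-2$ times the part of $\log Z$ which is odd in $\bs\e=(\e_1,\e_2)$.

\begin{cor}\label{odd}
In case \textup{(H)} the following hold.
\begin{enumerate}
\item[\textup{(1)}] Let $r\ge2$. The coefficients of $Z^c/Z$ are all polynomial in $\bs a$ if and only if $N_f\le2r$.
\item[\textup{(2)}] For all $r$ and $N_f$, as $\e_+\to0$ with $\e_1$ fixed, we have coefficientwise in $q$
$$
\log\frac{Z^c}{Z}=-\frac{\e_+}{\e_1\e_2}\,\frac1Z\sum_{k\ge1}\frac{q^k}{k^2}
\Big\langle\oint\prod_{i=0}^{k-1}F_\V(x+i\e_1)\,dx\Big\rangle+O(\e_+^2).
$$
\end{enumerate}
\end{cor}

\section{Symmetrization of the kernels}\label{sec:symm}

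We regard the parameters as points of $\GG$, and assume that $\e_1,\e_2$ are linearly independent over $\Z$ in $\GG$.
A finite sequence $\bs a=(a_\alpha)$ is \emph{generic} if $a_\alpha-a_\beta\notin\Z\e_1+\Z\e_2$ for $\alpha\ne\beta$.
We write $\Sym$ for the sum over all permutations of the variables, and put
$$
\Sigma_n=\Sym\Big(\kappa_n(x)\prod_{i<j}S(x_i-x_j)\Big).
$$

\subsection{Factorization at infinity}

Let $\A_n$ be the span of the functions $\prod_{i\in J}[d_i]^{-1}$ of $x_1,\dots,x_n$, where $J\subset\{1,\dots,n-1\}$, and let $\A_0=\C$.
We make $\A=\bigoplus_n\A_n$ an algebra by
$$
(gg')(x_1,\dots,x_{k+k'})=g(x_1,\dots,x_k)\,g'(x_{k+1},\dots,x_{k+k'}).
$$
Put $\pi_k=\prod_{i=1}^{k-1}[d_i]^{-1}\in\A_k$ for $k\ge1$, and $\pi(\lambda)=\sum_{k\ge1}\pi_k\lambda^k$.

\begin{lem}\label{factor}
We have $\kappa_n\in\A_n$.
If $x'$ and $x''$ are sequences of $n-k$ and $k$ variables, then
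$$
\lim_{\xi\to+\infty}\Sigma_n(x',x''+\xi)=\Sigma_{n-k}(x')\,\Sigma_k(x'')
$$
wherever all summands on the right are regular.
\end{lem}

\begin{proof}
Define $\Delta\colon\A\to\A\otimes\A$ as follows.
For $g\in\A_n$, the component of $\Delta g$ in $\A_{n-k}\otimes\A_k$ is the limit, as $\xi\to+\infty$, of the sum of $g$ over all shuffles of the sequences $x'$ and $x''+\xi$.
A shuffle cut at a given place consists of a shuffle of two initial segments and a shuffle of the remaining segments.
Hence $\Delta$ is an algebra homomorphism.

Consider a factor $[d_i]^{-1}$ joining variables from different sequences.
In case (H) it tends to $0$.
In case (K) it tends to $1$ if the variable from $x'$ comes first, and to $0$ otherwise.
Therefore
$$
\text{(H)}\ \ \Delta\pi=\pi\otimes1+1\otimes\pi;\qquad
\text{(K)}\ \ \Delta(1+\pi)=(1+\pi)\otimes(1+\pi).
$$

In cases (H) and (K) respectively, we can write
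$$
\kappa_k=\frac ck\prod_{i=1}^{k-1}\Big(\frac ci+\frac1{d_i}\Big),\qquad
h_k^\delta=\frac1{[k\delta]}\prod_{i=1}^{k-1}\Big(\frac{e^{-i\delta}}{[i\delta]}+\frac1{[d_i]}\Big).
$$
This shows that $\kappa_k\in\A_k$.
Expand these products according to the last factor in which the constant is chosen.
For $\kappa(\lambda)=\sum\kappa_k\lambda^k$ and $h^\delta(\lambda)=\sum h^\delta_k\lambda^k$ we get
$$
\text{(H)}\ \ \lambda\frac{d\kappa}{d\lambda}=c\,\kappa(\lambda)\pi(\lambda);\qquad
\text{(K)}\ \ h^\delta(\lambda)=h^\delta(e^{-\delta}\lambda)(1+\pi(\lambda)).
$$
Equations of these forms have a unique solution with constant term $1$.
Applying $\Delta$, we obtain $\Delta\kappa=\kappa\otimes\kappa$ in case (H), and $\Delta h^\delta=h^\delta\otimes h^\delta$ in case (K).
In case (K) we have $\kappa(\lambda)=h^{\e_1}(\lambda)h^{\e_2}(t_2^{-1}\lambda)$, so again $\Delta\kappa=\kappa\otimes\kappa$.

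An ordering of $(x',x'')$ consists of an ordering of each sequence and a shuffle.
The factors $S$ joining the two sequences tend to $1$, and the lemma follows.
\end{proof}

\subsection{The symmetrization identity}

\begin{prop}\label{sym}
We have $\Sigma_n=c^n$.
\end{prop}

\begin{proof}
We use induction on $n$. Put $y_i=y-(i-1)\e_1$ for $i\in\Z$, and
$$
E_k=\Sigma_n(y_1,\dots,y_k,w_1,\dots,w_{n-k})-c^n\qquad(1\le k\le n).
$$
We show that $E_k=0$ by descending induction on $k$; the case $k=1$ is the assertion.
No denominator vanishes identically under this specialization, and $S(-\e_1)=0$.
So only the orderings in which $y_1,\dots,y_k$ occur in this order contribute to $E_k$.

Let $k=n$. Then one term remains. In it all $d_i$ equal $\e_2$, and
$$
\prod_{i<j}S((j-i)\e_1)=\frac{[\e_+]^n}{[\e_1]^n\,g_n},\qquad\text{where }g_n=\prod_{j=1}^n\frac{[j\e_1+\e_2]}{[j\e_1]}.
$$
So we must check that $[\e_2]^n\kappa_n=g_n$ at this point.
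In case (H) this follows from $c+i/\e_2=((i+1)\e_1+\e_2)/(\e_1\e_2)$.
In case (K) we have $[\e_2]^jh_j^{\e_2}=1$ and $[\e_2]^jh_j^{\e_1}=g_j-t_2^{-1}g_{j-1}$ with $g_{-1}=0$, so the sum \eqref{kappaK} telescopes to the required value.

Now let $k<n$ and assume $E_{k+1}=0$.
We fix generic $w_1,\dots,w_{n-k}$ and find the poles of $E_k$ in $y$.
Consider an ordering in which $w=w_l$ is preceded by exactly $j$ of the $y_i$.
The factors $S$ joining $w$ to the $y_i$ give
$$
\prod_{i=1}^{j}S(y_i-w)\prod_{i=j+1}^kS(w-y_i)
=\frac{[y_0-w][y_j-w+\e_2]}{[y_j-w][y_0-w+\e_2]}\cdot
\frac{[w-y_{k+1}][w-y_{j+1}+\e_2]}{[w-y_{j+1}][w-y_{k+1}+\e_2]}.
$$
The only denominators of $\kappa_n$ which can join $w$ to the $y_i$ are
$$
[w-y_j+\e_+]=[w-y_{j+1}+\e_2],\qquad [y_{j+1}-w+\e_+]=[y_j-w+\e_2].
$$
Both occur in the numerator above.
The symmetric function $\Sigma_n$ has at most simple poles along the diagonals, hence none, so $E_k$ is regular at $w=y_i$ for $1\le i\le k$.
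Thus $E_k$ has at most simple poles, located at the zeros of $[y_0-w_l+\e_2][w_l-y_{k+1}+\e_2]$.

Since $E_{k+1}=0$, the function $E_k$ vanishes at $w_l=y_0$ and at $w_l=y_{k+1}$. Therefore
$$
E_k\prod_{l=1}^{n-k}\frac{[y_0-w_l+\e_2][w_l-y_{k+1}+\e_2]}{[y_0-w_l][w_l-y_{k+1}]}
$$
has no pole in $y\in\GG$.
It is bounded at the ends, so it is constant.
As $y\to+\infty$, Lemma \ref{factor} and the induction on $n$ give $E_k\to c^{n-k}c^k-c^n=0$.
Hence the constant is zero.
\end{proof}

We call $\kappa\in\A_n$ \emph{admissible} if $\Sym\big(\kappa\prod_{i<j}S(x_i-x_j)\big)=c^n$.
The substitution $x_i\mapsto-x_{n+1-i}$ preserves $\prod_{i<j}S(x_i-x_j)$ and sends $d_i$ to $d_{n-i}$.
Hence both $\kappa_n$ and
$$
\kappa'_n(x_1,\dots,x_n)=\kappa_n(-x_n,\dots,-x_1)
$$
are admissible.

\subsection{Standard orderings}

Let $\bs a$ be generic, and let $\vec Y$ be a tuple of Young diagrams indexed by $\bs a$, with $n$ boxes.
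An ordering $s_1,\dots,s_n$ of the boxes determines a point $x_i=v_{s_i}$, with $v_s$ as in Proposition \ref{fixed}.
The ordering is \emph{standard} if each initial segment is a tuple of Young diagrams.

\begin{lem}\label{standard}
If $\kappa$ is admissible, then the sum of $\kappa(x)\prod_{i<j}S(x_i-x_j)$ over the standard orderings of $\vec Y$ equals $c^n$.
\end{lem}

\begin{proof}
Add $\eta_{\alpha,1}+\dots+\eta_{\alpha,j-1}$ to the weight of each box $(i,j)\in Y_\alpha$.
For generic $\eta$ all summands of the symmetrization are regular, and their sum is $c^n$.
Since $S(-\e_1)=0$, only orderings in which $(i,j)$ always precedes $(i+1,j)$ contribute.
Fix such an ordering and let $\eta\to0$.

The brackets which tend to zero have the form $[\eta_{\alpha,j}]$, and they join rows $j$ and $j+1$ of $Y_\alpha$.
Let $\nu_i$ and $\nu'_i$ be the positions of $(i,j)$ and $(i,j+1)$ in the ordering.
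The numerator contains one such bracket for each $i$ in
$$
\mathcal Z=\{i\mid \nu'_i<\nu_i\}.
$$
The denominator contains one from $S$ if $\nu'_{i+1}<\nu_i$, and at most one from $\kappa$ if $\nu'_{i+1}=\nu_i+1$.
So it contains at most one for each $i$ in
$$
\mathcal P=\{i\mid \nu'_{i+1}\le \nu_i+1\}.
$$
Both $\nu_i$ and $\nu'_i$ increase with $i$, so $i\in\mathcal P$ implies $i,i+1\in\mathcal Z$.
Hence $|\mathcal Z|>|\mathcal P|$ unless both sets are empty.
Thus the summand is regular at $\eta=0$.
It vanishes there unless $\mathcal Z$ is empty for every pair of adjacent rows, that is, unless the ordering is standard.
\end{proof}

\section{Reduction to contour integrals}\label{sec:redu}

\subsection{Sums over Young diagrams}

Let $\bs a$ be a generic sequence of any length. Put $P_{\bs a}(x)=\prod_\alpha[x-a_\alpha]$.
For a tuple $\vec Y$ put $W=\sum e^{a_\alpha}$, $V=\sum_se^{v_s}$, and
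$$
N_{\vec Y}=W^\vee V-(1-t_1)(1-t_2)V^\vee V=T-t_1t_2V^\vee W .
$$
Neither term on the right has a weight zero.
For a symmetric rational function $\Phi$ of $n$ variables we define
$$
I_n^{\bs a}(\Phi)=\sum_{|\vec Y|=n}\frac1{\Eu(N_{\vec Y})}\Big(\Phi(x)\prod_{i=1}^nP_{\bs a}(x_i)\Big)\Big|_{x=(v_s)_{s\in\vec Y}},
$$
provided the function in parentheses is regular at these points.
For a second generic sequence $\bs b$, we put $J_n^{\bs b}(\Phi)=I_n^{-\bs b}(\Phi(-x))$.
In $J_n^{\bs b}$ a box $(i,j)\in Y_\beta$ thus has weight $b_\beta+(i-1)\e_1+(j-1)\e_2$.

Given a symmetric polynomial $\psi$, put
\begin{equation}\label{Phi}
\Phi(x)=\frac{\psi(x_1,\dots,x_n)}{\prod_{i=1}^n\big(\prod_\alpha[x_i-a_\alpha]\prod_\beta[b_\beta-x_i]\big)}.
\end{equation}
Every summand of $I^{\bs a}_n(\Phi)$ and $J^{\bs b}_n(\Phi)$ is regular at $\bs b=\bs a+\e_+$.
By Proposition \ref{fixed}, at this value of $\bs b$ we have
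\begin{equation}\label{IJ}
I_n^{\bs a}(\Phi)=\int_{M(r,n)}\psi(\V),\qquad J_n^{\bs b}(\Phi)=\int_{M^c(r,n)}\psi(\V).
\end{equation}

Suppose that the concatenation $(\bs a,\bs z)$ is generic.
Splitting $V$ and $W$ into two summands in the definition of $N_{\vec Y}$ gives
\begin{equation}\label{split}
I_n^{(\bs a,\bs z)}(\Phi)=\sum_{k=0}^nI_{n-k}^{\bs a}\,I_k^{\bs z}\Big(\Phi(v,x)\prod_{i,j}\Omega(x_i-v_j)\Big).
\end{equation}
Here $I_k^{\bs z}$ acts on $x_1,\dots,x_k$, and $I_{n-k}^{\bs a}$ acts on $v_1,\dots,v_{n-k}$.
Since $\Omega$ is even, the same formula holds for $J$.

\subsection{Nested contours}

Let $D_1,\dots,D_n\subset\overline\GG$ be open sets, each bounded by finitely many smooth closed curves in $\GG$.
We call them \emph{nested} if
$$
\overline{D_i}-\delta\subset D_j\qquad\text{for }i<j\text{ and }\delta\in\{0,\e_1,\e_2,\e_+\}.
$$
Translations fix the ends.
We write $\int_{\partial D}$ for the integral over $x_i\in\partial D_i$, $1\le i\le n$, with respect to $\prod_i dx_i/(2\pi\sqrt{-1})$.

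\begin{prop}\label{contour}
Let $D_1,\dots,D_n$ be nested, let $\bs a$ be a generic sequence in $D_1\cap\GG$, and let $\kappa$ be admissible.
Let $\Phi$ be a symmetric linear combination of products $g_1(x_1)\cdots g_n(x_n)$ of rational functions.
Assume that each form $g_i\,dx$ is holomorphic on $\overline{D_n}$ except for at most simple poles at the $a_\alpha$.
Then
$$
I_n^{\bs a}(\Phi)=\int_{\partial D}\kappa(x)\prod_{i<j}\omega(x_j-x_i)\,\Phi(x).
$$
\end{prop}

\begin{proof}
Put $\phi=\Phi\prod_iP_{\bs a}(x_i)$.
We evaluate the integral by residues in $D_1$, then in $D_2$, and so on.
We claim that after $j-1$ steps we have a sum of terms in which $x_1,\dots,x_{j-1}$ are the weights of the boxes of a tuple $\vec Y'$ in a standard ordering, with $x_i\in D_i$.

Consider the variable $x_j$ in such a term.
By nestedness, the denominators joining $x_j$ to later variables do not vanish on $\overline{D_j}$.
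There is no pole at an end in $D_j$, because $\kappa$ and $\omega$ are bounded there.
The usual cancellation of the factors along the rows of a Young diagram gives
$$
\frac{\prod_{i<j}\omega(x_j-x_i)}{P_{\bs a}(x_j)}
=\frac{\prod_{s\text{ removable from }\vec Y'}[x_j-v_s+\e_+]}{\prod_{s\text{ addable to }\vec Y'}[x_j-v_s]}.
$$
If $j>1$, the box with weight $x_{j-1}$ is removable, so this numerator cancels the denominator $[d_{j-1}]$ of $\kappa$.
The remaining poles are simple and correspond to the addable boxes.
They all lie in $D_j$ by nestedness. This proves the claim.

Since $[x]=x+O(x^2)$, a standard ordering of a tuple $\vec Y$ with $n$ boxes contributes $\phi(x)\kappa(x)/\Eu(N')$, where
$$
N'=W^\vee V-n-(1-t_1)(1-t_2)\sum_{i<j}e^{x_j-x_i}.
$$
We have
$$
N_{\vec Y}-N'=n(t_1+t_2-t_1t_2)-(1-t_1)(1-t_2)\sum_{i<j}e^{x_i-x_j},
$$
and therefore
$$
\frac1{\Eu(N')}=\frac{c^{-n}\prod_{i<j}S(x_i-x_j)}{\Eu(N_{\vec Y})}.
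$$
As $\phi$ is symmetric, Lemma \ref{standard} shows that the standard orderings of $\vec Y$ together contribute $\phi(V)/\Eu(N_{\vec Y})$.
\end{proof}

\section{Wall-crossing formulas}\label{sec:wall}

\subsection{Proof of Theorem \ref{main}}

We prove a more general identity in which $\bs b$ is independent of $\bs a$.

\begin{prop}\label{general}
Let $\bs a$ and $\bs b$ be sequences of independent variables of arbitrary lengths, possibly empty, and let $\Phi$ be given by \eqref{Phi}. Then
$$
J_n^{\bs b}(\Phi)=\sum_{k=0}^n(-1)^kI_{n-k}^{\bs a}\Big(\oint_k\rho_k(x)\,\Phi(v,x)\prod_{i,j}\Omega(x_i-v_j)\Big).
$$
\end{prop}

\begin{proof}
By linearity we may assume that $\psi$ has constant coefficients.
Both sides are then rational in the parameters, so it suffices to treat generic values in a non-empty open set.
Take concentric discs $U_1\supset\dots\supset U_n$ in $\GG$ with strictly decreasing radii.
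Take $b_\beta\in U_n$ and $a_\alpha\notin\overline{U_1}$, and take $\e_1,\e_2$ sufficiently small.

We apply Proposition \ref{contour} to the sequence $-\bs b$, the function $\Phi(-x)$, the kernel $\kappa'_n$ and the nested discs $-U_n,\dots,-U_1$.
Then we substitute $x_i\mapsto-x_{n+1-i}$.
The integrand becomes $\rho_n\Phi$, and the sign of $dx_i$ reverses the orientation of each circle $\partial U_i$. Hence
\begin{equation}\label{flip}
J_n^{\bs b}(\Phi)=\int_{\partial D}\rho_n\Phi,\qquad D_i=\overline\GG\setminus\overline{U_i}.
\end{equation}
The sets $D_1,\dots,D_n$ are nested, and they contain $\bs a$ and the ends.

For a positive integer $N$ and a large real number $L$, put
$$
\text{(H)}\ \ G(x)=1-(x/L)^N;\qquad
\text{(K)}\ \ G(x)=(1-e^{N(x-L)})(1-e^{-N(x+L)}).
$$
The zeros $\bs z$ of $G$ are simple, and $(\bs a,\bs z)$ is generic for all but countably many $L$.
We use only such $L$.
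As $L\to\infty$, the function $G$ tends to $1$ uniformly on compact subsets of $\GG$.
Put $\Phi_L=\Phi/\prod_iG(x_i)$, and fix $N$ so large that $\Phi_L\,dx_i$ is holomorphic at the ends in each variable.
By \eqref{flip}, Proposition \ref{contour} and \eqref{split},
$$
J_n^{\bs b}(\Phi)=\lim_{L\to\infty}I_n^{(\bs a,\bs z)}(\Phi_L)
=\lim_{L\to\infty}\sum_{k=0}^nI_{n-k}^{\bs a}I_k^{\bs z}\Big(\Phi_L(v,x)\prod_{i,j}\Omega(x_i-v_j)\Big).
$$

Fix $k$ and one summand of $I^{\bs a}_{n-k}$, so that the $v_j$ take fixed values.
The factors $G(v_j)$ tend to $1$.
It remains to find the limit of $I_k^{\bs z}(\Psi/\prod_iG(x_i))$, where
$$
\Psi(x)=\psi(v,x)\prod_{i=1}^k\frac{\prod_j\Omega(x_i-v_j)}{\prod_\alpha[x_i-a_\alpha]\prod_\beta[b_\beta-x_i]}.
$$
Let $D'_i$ be the neighbourhood of the ends defined by $|x|>R_i$ in case (H), and by $|\re x|>R_i$ in case (K).
Choose $R_1>\dots>R_k$, independent of $L$, so that these sets are nested and no denominator of $\Psi$ vanishes on $\overline{D'_k}\cap\GG$.
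For $L>R_1$, Proposition \ref{contour} applies again, and we obtain
$$
I_k^{\bs z}\Big(\frac{\Psi}{\prod_iG(x_i)}\Big)=\int_{\partial D'}\frac{\rho_k\Psi}{\prod_iG(x_i)}
\ \longrightarrow\ \int_{\partial D'}\rho_k\Psi .
$$
We integrate in the order $x_1,\dots,x_k$.
At the $i$-th step all poles in $\GG$ lie outside $\overline{D'_i}$, so the integration is $-\oint dx_i$.
Hence the limit is $(-1)^k\oint_k\rho_k\Psi$, as required.
\end{proof}

In Proposition \ref{general}, the argument of $I^{\bs a}_{n-k}$ again has the form \eqref{Phi}, with a numerator which is polynomial in $v$ and $\bs b$.
So we may put $\bs b=\bs a+\e_+$.
By \eqref{IJ} this gives Theorem \ref{main}. \qed

\subsection{Computations of residues}

\begin{lem}\label{scalar}
Let $g$ be a rational function bounded at the ends.
In case \textup{(H)}, write $g=g_0+g_1x^{-1}+\cdots$. Then
$$
\WW(g)=\sum_{k\ge0}\frac{(-q)^k}{k!}\prod_{i=0}^{k-1}(cg_1-ig_0).
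$$
In case \textup{(K)}, let $g_\pm$ be the limits of $g$ as $\re x\to\pm\infty$. Then
$$
\WW(g)=\exp\sum_{n\ge1}\frac{q^n}{n}\frac{[n\e_+]}{[n\e_1][n\e_2]}(g_-^n-g_+^n).
$$
In particular, $\WW(g)$ is unchanged when $g$ is multiplied by a translate of $S$ or $\Omega$.
\end{lem}

\begin{proof}
In case (H) we have $\omega=1+O(x^{-2})$.
So the operation $\oint dx_i$ replaces the factors containing $x_i$ by the constant $cg_1-ig_0$ for $i<k$, and by $g_1$ for $i=k$.

In case (K), consider a factor $h_k^\delta$.
The integrand is bounded in each variable, so each operation is the difference of the values at the two ends.
We obtain $e^{-i\delta}g_+-g_-$ for $i<k$, and $g_+-g_-$ for $i=k$.
By the $q$-binomial theorem,
$$
\sum_{k\ge0}q^k\prod_{i=0}^{k-1}\frac{g_--e^{-i\delta}g_+}{[(i+1)\delta]}=\exp\sum_{n\ge1}\frac{q^n(g_-^n-g_+^n)}{n[n\delta]}.
$$
By \eqref{kappaK}, $\WW(g)$ is the product of this series for $\delta=\e_1$ and the same series for $\delta=\e_2$ with $q$ replaced by $t_2^{-1}q$.
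Finally,
$$
\frac1{[n\e_1]}+\frac{t_2^{-n}}{[n\e_2]}=\frac{[n\e_+]}{[n\e_1][n\e_2]}.
$$
This gives the second formula.
\end{proof}

In case (H), take $g=F$.
For $N_f=2r$ we have $g_0=(-1)^r$ and $cg_1=(-1)^ru_r$.
For $N_f=2r-1$ we have $g_0=0$ and $g_1=(-1)^r$.
For smaller $N_f$ both vanish. This proves \eqref{WF}.

\subsection{Proof of Theorem \ref{rational}}

Assume \eqref{range}, and put $\Y(z)=\prod_vS(v-z)$.
By \eqref{S} we have $F_\V(z)=F(z)/(\Y(z)\Y(z+\e_+))$.
For variables $z_1,\dots,z_l$ we consider the $qq$-characters
\begin{align*}
\chi&=\sum_{K\subset\{1,\dots,l\}}\ \prod_{j\notin K}\Y(z_j)\prod_{i\in K}\frac{qF(z_i)}{\Y(z_i+\e_+)}\prod_{i\in K,\,j\notin K}S(z_i-z_j),\\
\chi^c&=\sum_{K\subset\{1,\dots,l\}}\ \prod_{j\notin K}\Y(z_j)\prod_{i\in K}\frac{qF(z_i-\e_+)}{\Y(z_i-\e_+)}\prod_{i\in K,\,j\notin K}S(z_j-z_i).
\end{align*}
Their brackets are defined by the fixed point formula.

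\begin{lem}\label{qq}
We have $\langle\chi^c\rangle^c=\WW(F)\langle\chi\rangle$.
\end{lem}

\begin{proof}
Take further variables $z'_1,\dots,z'_l$, and put
$$
\tilde F(x)=F(x)\prod_{j=1}^l\frac{[x-z_j+\e_1][x-z_j+\e_2]}{[x-z_j][x-z'_j]}.
$$
With $\bs b=\bs a+\e_+$, Proposition \ref{general} and Lemma \ref{scalar} give
$$
\sum_nq^nJ_n^{(\bs b,\bs z')}\Big(\prod_i\tilde F(x_i)\Big)=\WW(\tilde F)\sum_nq^nI_n^{(\bs a,\bs z)}\Big(\prod_i\tilde F(x_i)\Big).
$$
We let $z'_j\to z_j-\e_+$.
Then $\tilde F(x)\to F(x)\prod_jS(x-z_j)$ and $\WW(\tilde F)\to\WW(F)$.

On the right, a diagram at $z_j$ with more than one box contains a zero of $\tilde F$, and so contributes nothing.
On the left, each of the boxes $(1,2)$ and $(2,1)$ at $z'_j$ gives a factor $[z'_j-z_j+\e_+]$.
The only singular factor is a single inverse of this bracket, coming from the box $(2,2)$.
So on both sides the $l$ additional diagrams have at most one box each.

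Let $K$ be the set of indices of the non-empty ones, and apply \eqref{split} repeatedly.
We have $I_1^{z}(g)=c\Res_{x=z}g$ and $J_1^{z'}(g)=-c\Res_{x=z'}g$, and by \eqref{S} the factors $\pm c$ cancel the residues of $S$.
Thus on the right we obtain the bracket of
$$
\prod_{j=1}^l\Y(z_j)\prod_{i\in K}\Big(qF_\V(z_i)\prod_{j\ne i}S(z_i-z_j)\Big)\prod_{\substack{i,j\in K\\ i<j}}\Omega(z_i-z_j),
$$
which is the summand of $\chi$ indexed by $K$.
On the left, $F_\V(z_i)$ is replaced by $F_\V(z_i-\e_+)$, and $S(z_i-z_j)$ by $S(z_i-z_j-\e_+)=S(z_j-z_i)$.
This gives the summand of $\chi^c$.
\end{proof}

We now extract two bases of descendents from $\chi$ and $\chi^c$.

\medskip\noindent
\emph{Case} (H).
Write $\Y(z)=1+\sum_{k\ge2}y_kz^{-k}$.
The coefficient of $z^{-k}$ in $\log\Y$ is $(k-1)\e_1\e_2\,p_{k-2}$ plus a linear combination of lower $p_j$.
Hence $\Lambda$ is the polynomial ring $\mathcal R[y_2,y_3,\dots]$. We give $y_k$ degree $k$.

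Let $\mu=(\mu_1\ge\dots\ge\mu_l\ge2)$, possibly empty, and put $y_\mu=\prod_jy_{\mu_j}$.
Expand $\chi$ and $\chi^c$ in the region $|z_1|\gg\dots\gg|z_l|\gg1$.
Let $\chi_\mu,\chi^c_\mu\in\Lambda[q]$ be the coefficients of $\prod_jz_j^{-\mu_j}$.

All terms of $S(z_i-z_j)-1$ and of $F(z)-F(\infty)$ have negative total degree in the variables $z$.
The shifts by $\pm\e_+$ only add terms of lower order in $z$.
Put $\bar q=F(\infty)q$.
It follows that $\chi_\mu$ and $\chi^c_\mu$ have degree at most $|\mu|$ in the $y_k$, and that their parts of degree $|\mu|$ are both equal to
$$
\prod_{j=1}^l\big(\text{coefficient of }z^{-\mu_j}\text{ in }\Y(z)+\bar q\,\Y(z)^{-1}\big).
$$
The $j$-th factor is $(1-\bar q)y_{\mu_j}$ plus $\bar q$ times a combination of products of at least two $y_k$.

Both $\chi_\mu$ and $\chi^c_\mu$ have degree at most $l$ in $q$.
Also $q/(1-\bar q)=\theta$ and $1/(1-\bar q)=1+F(\infty)\theta$.
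Hence $(1-\bar q)^{-l}\chi_\mu$ and $(1-\bar q)^{-l}\chi^c_\mu$ belong to $\Lambda[\theta]$.
Each is $y_\mu$ plus a combination of monomials which have lower degree, or the same degree and more factors.
By unitriangularity, both families are bases of $\Lambda[\theta]$ over $\mathcal R[\theta]$.
We define
$$
\RR\big((1-\bar q)^{-l}\chi^c_\mu\big)=(1-\bar q)^{-l}\chi_\mu .
$$
The theorem in case (H) now follows from Lemma \ref{qq}.
The formulas for $\RR p_0$ and $\RR p_1$ come from $\mu=(2)$ and $\mu=(3)$.

\medskip\noindent
\emph{Case} (K).
As $\re z\to\pm\infty$ we have
$$
\Y(z)=\exp\sum_{k\ge1}\frac{(1-t_1^{\pm k})(1-t_2^{\pm k})}{k}\,p_{\pm k}\,e^{\mp kz}=1+\sum_{k\ge1}y_{\pm k}e^{\mp kz},
$$
where the last equality defines $y_{\pm k}$.
So $\Lambda=\mathcal S[y_{\pm1},y_{\pm2},\dots]$. We give $y_{\pm k}$ degree $k$.

Let $\mu_1\ge\dots\ge\mu_l$ be non-zero integers.
Expand $\chi$ and $\chi^c$ in the region $\re z_1\gg\dots\gg\re z_l$, with $\re z_j\gg0$ if $\mu_j>0$ and $\re z_j\ll0$ if $\mu_j<0$.
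Let $\chi_\mu,\chi^c_\mu\in\Lambda[q]$ be the coefficients of $\prod_je^{-\mu_jz_j}$.
Give order one to whichever of $e^{\pm z_j}$ is small.
All terms in the expansions of $F$ and $S$ have non-negative total order, while $y_{\pm k}$ comes with order $k$.
So $\chi_\mu$ and $\chi^c_\mu$ have degree at most $\sum_j|\mu_j|$.
At $q=0$ both equal $\prod_jy_{\mu_j}$.

The elements of $\Lambda$ of degree at most $d$ form a finite-dimensional space.
In this space, each of the two families with $\sum_j|\mu_j|\le d$ is obtained from the monomial basis by a matrix over $\mathcal S[q]$ which is the identity at $q=0$.
Hence both families are bases over $\mathcal S(q)$, and $\RR\chi^c_\mu=\chi_\mu$ defines an automorphism regular at $q=0$.
Lemma \ref{qq} completes the proof. \qed

\subsection{Partition functions with any number of flavors}

Here we prove Corollary \ref{odd}.

(1) For $N_f\le2r$ the assertion follows from \eqref{WF}.
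Let $N_f=2r+d$ with $d\ge1$, and put
$$
H(v)=\oint F(x)\big(\Omega(x-v)-1\big)\,dx .
$$
This is a polynomial in $v,\bs\e,\bs a,\bs m$.
We have $\Omega(x)=1-2\e_1\e_2x^{-2}+O(x^{-4})$.
So, regarding $H$ as a polynomial in $\bs m$, the coefficient of the monomial $m_1\cdots m_{d-1}$ is $-2(-1)^r\e_1\e_2$.
Expanding \eqref{allNf} to second order and localizing on $M(r,1)$, we get
$$
\frac{Z^c}{Z}=\WW(F)-\frac{c\,q^2}{\e_1\e_2}\sum_{\alpha=1}^r\frac{Q(a_\alpha)H(a_\alpha)}{\prod_{\beta\ne\alpha}(a_\alpha-a_\beta)(a_\beta+\e_+-a_\alpha)}+O(q^3).
$$
The coefficients of $\WW(F)$ are polynomial in $\bs a$.
Along $a_1=a_2+\e_+$ only the summand $\alpha=1$ can be singular, and its numerator does not vanish identically there.
So the coefficient of $q^2$ has a pole.

(2) By \cite[Theorem 2.11]{NY}, no tangent weight of $M(r,n)$ vanishes identically at $\e_+=0$.
So the brackets are regular there.
By \eqref{allNf}, it suffices to show, for $k\ge1$ and any rational function $g$, that
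\begin{equation}\label{hook}
(-1)^k\oint_k\rho_k\prod_{i=1}^kg(x_i)=-\frac c{k^2}\oint\prod_{i=0}^{k-1}g(x+i\e_1)\,dx+O(\e_+^2).
\end{equation}
Once the order of the pole of $g$ at $\infty$ is bounded, both residues are polynomials in finitely many Laurent coefficients of $g$ at $\infty$.
So we may assume that $g$ is independent of $\bs\e$ and that its finite poles $b_\beta$ are simple and generic.
By Proposition \ref{general} with empty $\bs a$, the left side of \eqref{hook} is then $J_k^{\bs b}(\prod_ig(x_i))$.

By \eqref{split}, the contribution of $\vec Y$ is the product of the factors
\begin{equation}\label{weight}
\frac{\prod_{(i,j)\in Y_\beta}(i\e_1+j\e_2)}{\Eu\big(T_{Y_\beta}M(1,|Y_\beta|)\big)}
\end{equation}
and of factors regular at $\e_+=0$.
At $\e_+=0$ the denominator of \eqref{weight} is $\prod_s(-h(s)^2\e_1^2)$, where $h(s)$ is the hook length, again by \cite[Theorem 2.11]{NY}.
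Each diagonal box contributes a multiple of $\e_+$ to the numerator.
So to first order only those $\vec Y$ contribute which consist of a single hook.

Take a hook at $b=b_\beta$ with $p+1$ boxes in the $\e_1$-direction and $p'+1$ boxes in the $\e_2$-direction, where $p+p'=k-1$.
To first order in $\e_+$, \eqref{weight} equals
$$
\frac c{k^2}\cdot\frac{(-1)^p}{p!\,p'!\,\e_1^{k-1}}.
$$
At $\e_+=0$ the weights of the boxes are $b+i\e_1$ for $-p'\le i\le p$.
The product of $(b-x)g(x)$ over these weights is
$$
-(-1)^p\,p!\,p'!\,\e_1^{k-1}\Big(\Res_{x=b}g\Big)\prod_{-p'\le i\le p,\ i\ne0}g(b+i\e_1).
$$
So the hook contributes $-c/k^2$ times the residue of $\prod_{i=0}^{k-1}g(x+i\e_1)$ at $x=b-p'\e_1$.
As $b$ and $p'$ vary, these points exhaust the finite poles of the product.
This proves \eqref{hook}. \qed

\end{document}
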